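# LARGE DEVIATIONS ON ALL SCALES FOR SIMULATED ANNEALING AND TAME NONHOMOGENEOUS MARKOV CHAINS

Claude

*Autonomous unpublished manuscript*

Let $\{X_n\}$ be a nonhomogeneous Markov chain on a finite set, and let $a_n\to\infty$ grow at most polynomially. Suppose that the transition probabilities and $a_n$ belong to a common Hardy field, as they do when given by formulas in $n$, $\exp$ and $\log$. We prove that the empirical measure and its time profile satisfy a large deviation principle at speed $a_n$. No irreducibility, aperiodicity or reversibility is assumed. The rate function is a sum of resting, routing and entrance costs computed from the one-step matrices, and it is nontrivial at only finitely many speeds. The position $X_n$ is also shown to satisfy large deviation asymptotics at every sublinear speed. This answers, for such chains, a question of Dietz and Sethuraman, including the case of logarithmic cooling. For the Metropolis algorithm with inverse temperature $c\log n$, we find a hierarchy of speeds $n^{1-cd}$ with convex rate functions, and the speed $\log n$, at which the rate function solves a traveling salesman problem among the deep wells.

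*AMS subject classifications.* Primary 60F10; secondary 60J10.
*Key words and phrases.* Large deviations, nonhomogeneous Markov chain, simulated annealing, logarithmic cooling, metastability, Hardy field.

**1. Introduction.** This article determines the large deviations of time averages, on all scales of at most polynomial growth, for finite Markov chains whose transition probabilities vary in time without oscillating.

The motivating example is simulated annealing. Take an energy $H$ on a finite set $\Sigma$, an irreducible proposal matrix $g$ and inverse temperatures $\beta_n\to\infty$. At time $n$ the Metropolis chain moves from $x$ to $y\ne x$ with probability

$$p_n(x,y)=g(x,y)\exp\{-\beta_n(H(y)-H(x))_+\}.\tag{1.1}$$

The central schedules in the theory are logarithmic [13]. For symmetric $g$ and $\beta_n=c\log n$, Hajek [14] showed that the chain concentrates on the global minima exactly when $cD_*\le1$, where $D_*$ is the greatest depth of a nonglobal minimum. We ask how unlikely it is that the empirical measure

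$$L_n=\frac1n\sum_{k=1}^n\delta_{X_k}$$

lies near a prescribed distribution.

The typical behavior of $L_n$ in annealing and freezing models is described in [3, 9, 12, 19]. Asymptotics and bounds for the position $X_n$ under annealing are given in [4, 5]. For uniformly elliptic nonhomogeneous chains there is a precise large deviation theory [10], but annealing is far from elliptic.

The closest earlier work is that of Dietz and Sethuraman [8]. They proved a large deviation principle (LDP) at speed $n$ when the transition matrices converge regularly to a possibly reducible limit. Their rate function balances the cost of *resting* in irreducible classes against the cost of *routing* between them. (For reducible homogeneous chains, see [6].) When $\beta_n=o(n)$, this rate function vanishes on all mixtures of the equilibria of the local minima, so speed $n$ cannot distinguish a successful run from a failed one. Dietz and Sethuraman therefore asked what happens at other speeds. They noted that their method adapts to polynomial schedules, expected a similar picture for fast logarithmic schedules, and set slow cooling apart as a problem of a different kind.

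A second related line of work is the $\Gamma$-expansion of the Donsker–Varadhan functional, due for finite chains to Bertini, Gabrielli and Landim [2] and Landim [16]. There time tends to infinity at a fixed temperature, and the temperature is lowered afterward. To our knowledge, no LDP at a sublinear speed was known for the empirical measure of logarithmically cooled annealing on a general landscape.

We answer the question for all *tame* chains and speeds, meaning those that lie in a Hardy field. This hypothesis excludes oscillation, in the spirit of the comparability conditions used in metastability [11, 18]. Some such hypothesis is necessary, since Section 12.2 of [8] gives a two-state chain with convergent transition matrices and no LDP.

Our main result, Theorem 3.1, is an LDP at every tame speed $a_n$ with $\rho=\lim\log a_n/\log n<\infty$. The speed determines a partition of $\Sigma$ into *phases*. Suppose that near time $sn$ the chain is in phase $K(s)$, with local empirical measure $\mu_s$. The cost of this scenario is

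$$\int_0^1s^{\rho-1}\,\mathbb I_{K(s)}(\mu_s)\,ds+\sum_s s^\rho\,\kappa(K(s-),K(s))+\mathbf 1_{\{\rho=0\}}\,h(K(0+)).$$

The first two terms are renormalized versions of the resting and routing costs of [8]. The third is an entrance cost. It occurs only at slowly varying speeds such as $\log n$, and it is paid during the first $o(n)$ steps.

One consequence is a sharp estimate for annealing in Hajek's regime. Let $0<cD_*<1$ and $\rho=1-cD_*$. Then the probability of spending at least a fraction $v$ of the first $n$ steps away from the global minima is

$$\exp\Big\{-\Big(\lambda_*\frac{1-(1-v)^\rho}{\rho}+o(1)\Big)n^\rho\Big\},$$

where $\lambda_*>0$ is an explicit constant of the landscape (Corollary 3.2).

The proofs need no path surgery and no induction over a hierarchy of cycles. We build test functions from a single matrix $P_n$, using Perron vectors, hitting time transforms and resolvents. (Resolvents are used for homogeneous metastable chains in [17].) Tameness makes these functions eventually monotone in $n$, which controls the error made in updating them at each step.

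**2. Preliminaries.** Write $\mathcal P(K)$ for the probability measures on $K\subset\Sigma$, and $\nu(f)=\sum_x\nu(x)f(x)$. The restriction of a matrix $A$ to $K\times K$ is $A^K$, and $\operatorname{spr}A$ is its spectral radius. Functions act as diagonal matrices, and $\log0=-\infty$.

2.1. *Tame functions and speeds.* A *Hardy field* is a field of germs at $+\infty$ of real functions which is closed under differentiation. The functions built from $t$ and constants by algebraic operations, $\exp$ and $\log$ form one [15]. Every Hardy field lies in a real closed Hardy field which contains the constants and $t$ and is closed under $\exp$ and $\log$ (see [20]). Fix any such field and call its members *tame*. We write $\phi_t$ or $\phi(t)$ interchangeably, and use three facts.

(T1) A tame function eventually has constant sign, is eventually monotone, and has a limit in $[-\infty,\infty]$.

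(T2) Solutions of nonsingular linear systems with tame coefficients are tame. So are the Perron eigenvalue and normalized Perron vector of an eventually irreducible nonnegative tame matrix. Indeed, by Tarski's transfer principle, the Perron–Frobenius theorem holds over every real closed field.

(T3) If $\phi$ and $a$ are tame and $a\to\infty$, then by (T1), l'Hôpital's rule and Cauchy's mean value theorem,

$$\lim\frac{\phi}{a}=\lim\frac{\phi'}{a'}=\lim_k\frac{\phi_{k+1}-\phi_k}{a_{k+1}-a_k}.$$

A *speed* is a tame function $a\to\infty$ whose *index* $\rho=\lim\log a(t)/\log t$ is finite. Put

$$\varepsilon(t)=\frac{a(t)}t,\qquad\Omega_{k,m}=\sum_{j=k}^{m-1}\varepsilon_j,\qquad\omega(ds)=s^{\rho-1}ds.$$

By (T3), $ta'/a\to\rho$. Hence, locally uniformly in $s>0$,

$$a(st)/a(t)\to s^\rho,\qquad a_{k+1}-a_k=(\rho+o(1))\varepsilon_k.\tag{2.1}$$

Consequently, if $\phi>0$ is tame and $\ell=\lim(\log\phi)/a$ is finite, then

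$$\log(\phi_{k+1}/\phi_k)=(\ell\rho+o(1))\varepsilon_k.\tag{2.2}$$

2.2. *Tame chains and profiles.* Let $X_1,X_2,\dots$ be a Markov chain on $\Sigma$ with arbitrary initial law, whose step from time $k$ to time $k+1$ has matrix $P_k=\{p_k(x,y)\}$. Let $\mathbb P_{k,x}$ be its law when started from $x$ at time $k$. The chain is *tame* if each $p_k(x,y)$ is, for large $k$, the value at $k$ of a tame function $p_t(x,y)$. By (T1), $P_t$ is then stochastic for large real $t$, and its set of positive entries is eventually constant.

Let $S_k=\{x:\mathbb P(X_k=x)>0\}$. It is convenient to normalize these supports.

CONDITION CS. There is a partition $\Sigma=\Sigma_0\cup\dots\cup\Sigma_{q-1}$, with $q\ge1$, such that $S_k=\Sigma_{k\bmod q}$ for all large $k$.

This involves no loss of generality. For large $k$, the set $S_{k+1}$ is a fixed function of $S_k$, so $S_k$ is eventually periodic, with some period $q$. For large $k$, the chain $(X_k,k\bmod q)$ on the pairs $(x,k\bmod q)$ with $x\in S_k$ is tame and satisfies Condition CS. Finitely many initial steps do not affect the LDPs below. The same device covers chains that are tame along each residue class of time, such as annealed Gibbs samplers with systematic sweeps.

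A *profile* is a measurable map $s\mapsto\mu_s$ from $[0,1]$ to $\mathcal P(\Sigma)$, identified with the measure $\mu_s(x)\,ds$. With the weak topology, profiles form a compact metrizable space $\mathcal X$. The profile of the chain is

$$\mathcal L_n(s)=\delta_{X_{\lceil ns\rceil}},\qquad\text{so that}\quad L_n=\int_0^1\mathcal L_n(s)\,ds.$$

It satisfies the LDP at speed $a$ with rate function $\mathbb J$ if $\mathbb J$ is lower semicontinuous and, for all Borel $\Gamma$,

$$-\inf_{\Gamma^o}\mathbb J\le\liminf\frac1{a_n}\log\mathbb P(\mathcal L_n\in\Gamma)\le\limsup\frac1{a_n}\log\mathbb P(\mathcal L_n\in\Gamma)\le-\inf_{\overline\Gamma}\mathbb J.$$

An *interval* will mean $I=[s,s']$ with $0<s<s'\le1$. We put $I_n=\{\lceil sn\rceil,\dots,\lceil s'n\rceil\}$. By (2.1), for each $f$ and uniformly over paths,

$$\frac1{a_n}\sum_{j=\lceil sn\rceil}^{\lceil s'n\rceil-1}\varepsilon_jf(X_j)=\int_If(X_{\lceil nu\rceil})\,\omega(du)+o(1).\tag{2.3}$$

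2.3. *Routing costs and phases.* Let

$$N_t(x)=\sum_{j\ge0}e^{-j/t}P_t^j(x,x).$$

This counts the visits to $x$, over a time of order $t$, of the homogeneous chain with matrix $P_t$ started at $x$. For $x\ne y$, define

$$\upsilon(x,y)=\lim_{t\to\infty}\frac1{a(t)}\log^+\frac1{N_t(x)\,p_t(x,y)}\in[0,\infty].$$

This limit, like those below, exists by (T1) and (T2). The *routing cost* $\kappa(x,y)$ is the least sum of $\upsilon$ along a path from $x$ to $y$, with $\kappa(x,x)=0$. It satisfies the triangle inequality.

The *phases* are the classes of the equivalence relation $\kappa(x,y)=\kappa(y,x)=0$. The cost $\kappa(K,K')$ between phases is well defined, and

$$\kappa_0=\min_{K\ne K'}\{\kappa(K,K')+\kappa(K',K)\}>0,$$

where $\min\varnothing=\infty$.

2.4. *Resting costs.* For a phase $K$, the matrix $P_t^K$ is eventually irreducible, or else is the $1\times1$ zero matrix. For $f\in\mathbb R^K$ and $\nu\in\mathcal P(K)$, define

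$$\Lambda_K(f)=\lim_{t\to\infty}\frac1{\varepsilon(t)}\log\operatorname{spr}\big(e^{\varepsilon(t)f}P_t^K\big),\qquad\mathbb I_K(\nu)=\sup_f\{\nu(f)-\Lambda_K(f)\}.$$

The function $\Lambda_K$ is convex and nondecreasing, with $\Lambda_K(0)\le0$ and $\Lambda_K(f+b)=\Lambda_K(f)+b$ for constants $b$. In particular $\mathbb I_K\ge0$. Either $\Lambda_K$ is finite everywhere, and we call $K$ a *resting phase*, or $\Lambda_K\equiv-\infty$ and $\mathbb I_K\equiv\infty$.

2.5. *Entrance costs.* Suppose $a(t)=o(t)$. Consider the stochastic matrices

$$R_t=a'(t)\big(a'(t)+\mathrm{Id}-P_t\big)^{-1},\qquad R=\lim_tR_t,$$

and the exponents

$$\gamma(x,y)=-\lim_t\frac{\log R_t(x,y)}{a(t)}\in[0,\infty].$$

Let $C(z)$ be the communicating class of $z$ for $R$. Define

$$\lambda(z)=\frac1{\operatorname{spr}R^{C(z)}}-1\in[0,\infty],\qquad h(x)=\min_z\{\lambda(z)+\gamma(z,x)\},$$

and $h(K)=\min_{x\in K}h(x)$. Informally, $\lambda(z)$ is the cost of surviving near $z$ from the beginning, and $\gamma(z,x)$ is the cost of a late transfer to $x$.

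2.6. *The rate function.* A profile $\mu$ is *admissible* if there is a right-continuous map $K(\cdot)$ from $(0,1)$ to the phases, with finitely many jumps in each $[\eta,1)$, $\eta>0$, such that $\mu_s(K(s))=1$ for almost every $s$. This *itinerary* is unique. Put

$$\mathbb J(\mu)=\int_0^1\mathbb I_{K(s)}(\mu_s)\,\omega(ds)+\sum_{0<s<1}s^\rho\kappa(K(s-),K(s))+\mathbf 1_{\{\rho=0\}}h(K(0+)).\tag{2.4}$$

When $\rho=0$ and the sum is finite, there are finitely many jumps because $\kappa_0>0$, so $K(0+)$ exists. We set $\mathbb J(\mu)=\infty$ if the sum diverges or $\mu$ is not admissible.

**3. Results.** We give the general theorems first and then specialize to the Metropolis algorithm. In Theorems 3.1–3.3, the chain is tame and is normalized to satisfy Condition CS.

THEOREM 3.1. *At every speed $a$, the profiles $\mathcal L_n$ satisfy the LDP on $\mathcal X$ with good rate function $\mathbb J$.*

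The contraction principle and the reduction in Section 2.2 give the following.

COROLLARY 3.1. *For every tame chain and every speed, $L_n$ satisfies an LDP, and so does $n^{-1}\sum_{k\le n}f(X_k)$ for every vector-valued $f$. Under Condition CS, the rate function of $L_n$ is*

$$J(\nu)=\min\Big\{\mathbb J(\mu):\int_0^1\mu_s\,ds=\nu\Big\}.\tag{3.1}$$

For $a_n=n$, the LDP for averages is due to [8], under weaker regularity assumptions. The next result explains the entrance cost and gives the large deviations of the position.

THEOREM 3.2. *Let $a$ be a speed with $a(t)=o(t)$. For each $x$, as $k\to\infty$ along the times with $x\in S_k$,*

$$\frac1{a_k}\log\mathbb P(X_k=x)\to-h(x).$$

Call a speed *critical* if its rate function $\mathbb J$ takes a value in $(0,\infty)$. Write $a\asymp\tilde a$ if $a/\tilde a$ is eventually bounded away from $0$ and $\infty$.

THEOREM 3.3. *Up to $\asymp$, there are only finitely many critical speeds.*

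These theorems apply to (1.1) for any $g$ and any tame schedule. For explicit formulas, let $g$ be symmetric and irreducible, $H$ nonconstant, and $\beta\to\infty$ tame. The matrices $P_t$ are then irreducible and aperiodic, so Condition CS holds with $q=1$.

An *edge* is a pair $\{x,y\}$ with $x\ne y$ and $g(x,y)>0$. Its *height* is $H(x)\vee H(y)$. Let $\Phi(x,y)$ be the minimum, over paths from $x$ to $y$, of the largest energy on the path. The *depth* of $x$ is

$$D(x)=\min\{\Phi(x,y):H(y)<H(x)\}-H(x).$$

For $d>0$, a *$d$-well* is a connected component $W$ of a set $\{H<\ell+d\}$ such that $\min_WH=\ell$. Its *bottom* is $B=W\cap\{H=\ell\}$, and $\pi_B$ is the uniform law on $B$. Thus $x$ lies in a $d$-bottom exactly when $D(x)\ge d$. The $0$-wells and $0$-bottoms are defined to be those obtained for all small $d>0$, namely the locally minimal plateaus.

For $d>0$, define

$$\mathbb I^d(\nu)=\sum_{\ell\in H(\Sigma)}\ \min_u\sum_{\{x,y\}\text{ of height }\ell+d}g(x,y)\,(u(x)-u(y))^2.\tag{3.2}$$

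The minimum is over $u:\Sigma\to[0,\infty)$ which vanish on $\{H<\ell\}$, equal $\sqrt\nu$ on $\{H=\ell\}$, and are constant across every edge of height less than $\ell+d$. These constraints can be met at all levels exactly when $\nu$ is a mixture of the laws $\pi_B$ of the $d$-bottoms. Otherwise $\mathbb I^d(\nu)=\infty$.

THEOREM 3.4. (i) *Suppose $c=\lim\beta(t)/\log t<\infty$, and let $d>0$ satisfy $\rho=1-cd>0$. At speed $ne^{-d\beta_n}$, the measures $L_n$ satisfy the LDP with the convex rate function*

$$J(\nu)=\min\Big\{\int_0^1s^{\rho-1}\,\mathbb I^d(\mu_s)\,ds:\int_0^1\mu_s\,ds=\nu\Big\}.$$

(ii) *Suppose either that $\beta(t)=c\log t$ and $d=1/c$, or that $\log t=o(\beta(t))$, $\beta(t)=o(t)$ and $d=0$. At speed $\beta_n$, for each edge $\{x,y\}$,*

$$\upsilon(x,y)=(H(y)-m(x))_+,\qquad m(x)=\min_w\max\{\Phi(x,w),H(w)+d\}.$$

*The rate $J(\nu)$ is infinite unless $\nu$ is a mixture of the laws $\pi_B$ of the $d$-bottoms. For such a mixture,*

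$$J(\nu)=\min\Big\{\mathbf 1_{\{\rho=0\}}h(K_1)+\sum_{i=1}^{N-1}\nu(K_1\cup\dots\cup K_i)^\rho\,\kappa(K_i,K_{i+1})\Big\},\tag{3.3}$$

*where $\rho$ is the index of $\beta$ and the minimum is over orderings $K_1,\dots,K_N$ of the phases charged by $\nu$. Moreover, $h(K)=0$ if $K$ contains a state of depth greater than $d$.*

When $d=0$, the cost of a route is its total ascent, and (3.3) has the form anticipated in [8]. Under logarithmic cooling, the climb up to level $m(x)$ is free, because the chain has of order $n$ steps in which to attempt it. In that case $\rho=0$, so (3.3) is the length of a shortest path through all the charged phases. An entrance cost can arise only if $1/c$ is the depth of some state, as it is at Hajek's threshold.

Let $\Sigma_*$ be the set of global minima and $D_*=\max_{x\notin\Sigma_*}D(x)$.

COROLLARY 3.2. *Let $\beta_n=c\log n$ with $0<cD_*<1$, and put $\rho=1-cD_*$. Then $\lambda_*=\min\{\mathbb I^{D_*}(\nu):\nu(\Sigma_*)=0\}$ lies in $(0,\infty)$ and, for $0<v<1$,*

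$$\lim\frac1{n^\rho}\log\mathbb P\big(L_n(\Sigma\setminus\Sigma_*)\ge v\big)=-\lambda_*\frac{1-(1-v)^\rho}\rho.$$

The rest of the paper is arranged as follows. Section 4 reduces Theorem 3.1 to five propositions. These and Theorem 3.2 are proved in Sections 5–9. Section 10 proves Theorem 3.3, Section 11 treats the Metropolis chain, and Section 12 contains examples.

**4. Outline of the proof of the main theorem.** Fix a tame chain satisfying Condition CS and a speed $a$.

4.1. *Resting and routing estimates.* For a phase $K$, a state $x\in K$ and $f\in\mathbb R^K$, let

$$Z_{k,m}(x,f)=\mathbb E_{k,x}\Big[\exp\Big\{\sum_{j=k}^{m-1}\varepsilon_jf(X_j)\Big\};\ X_k,\dots,X_m\in K\Big].$$

PROPOSITION 4.1. *Let $\delta>0$ and let $\lambda>\Lambda_K(f)$ be real. There is a $k_0$ such that, for $k_0\le k\le m$ and $x\in K$,*

$$\log Z_{k,m}(x,f)\le\lambda\Omega_{k,m}+\delta a_m.$$

*If instead $\lambda<\Lambda_K(f)$, then in the same sense $\log Z_{k,m}(x,f)\ge\lambda\Omega_{k,m}-\delta a_m$.*

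PROPOSITION 4.2. *Let $I=[s,s']$, and let $V_n$ be the event that the chain visits the phases $K_0,\dots,K_N$ in this order during $I_n$. Then*

$$\limsup\frac1{a_n}\log\max_x\mathbb P_{\lceil sn\rceil,x}(V_n)\le2\omega(I)-s^\rho\sum_{i=1}^N\kappa(K_{i-1},K_i).$$

PROPOSITION 4.3. *For $I=[s,s']$ and $x,y\in\Sigma$,*

$$\liminf\frac1{a_n}\log\mathbb P_{\lceil sn\rceil,x}(X_j=y\text{ for some }j\in I_n)\ge-s^\rho\kappa(x,y).$$

These are proved in Section 6.

4.2. *Upper and lower bounds: proof of Theorem 3.1.* Define

$$\mathbb J^-(\mu)=\sup_U\liminf_n\Big\{-\frac1{a_n}\log\mathbb P(\mathcal L_n\in U)\Big\},$$

where $U$ ranges over the neighborhoods of $\mu$. Define $\mathbb J^+(\mu)$ in the same way with $\limsup$.

PROPOSITION 4.4. *We have $\mathbb J^-\ge\mathbb J$.*

PROPOSITION 4.5. *We have $\mathbb J^+\le\mathbb J$.*

These are proved in Sections 8 and 9. Together they give $\mathbb J^-=\mathbb J^+=\mathbb J$. By [7], Theorem 4.1.11, the equality $\mathbb J^-=\mathbb J^+$ implies that their common value is lower semicontinuous and governs a weak LDP. Since $\mathcal X$ is compact, Theorem 3.1 follows. □

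**5. Estimates for the frozen chain.** Let $Y$ be the homogeneous chain with matrix $P_t$, and let $\tau_y=\inf\{j\ge0:Y_j=y\}$. For $M\ge1$ and $W\subset\Sigma$, put

$$F_t^{M,W}(x,y)=E_x\big[e^{-M\varepsilon(t)\tau_y};\ \tau_y<\infty,\ Y_0,\dots,Y_{\tau_y}\in W\big],$$

and $F_t^M=F_t^{M,\Sigma}$. These functions are tame by (T2).

LEMMA 5.1. *We have $-a(t)^{-1}\log F_t^M(x,y)\to\kappa(x,y)$. The same holds for $F_t^{M,W}(x,y)$ if $x,y\in W$ and $\kappa(x,z)+\kappa(z,y)>\kappa(x,y)$ for all $z\notin W$.*

PROOF. Put $\theta=M\varepsilon(t)$ and kill $Y$ before each step with probability $1-e^{-\theta}$. Then $F_t^M(x,y)$ is the probability that the killed chain reaches $y$.

STEP 1. Let $N^\theta(z)$ be the mean number of visits to $z$ of the killed chain started at $z$. Then $1/N^\theta(z)=E_z[1-e^{-\theta\tau_z^+}]$, where $\tau_z^+$ is the return time. This is a nonnegative, nondecreasing, concave function of $\theta>0$. Since $\theta t=Ma(t)\ge1$ for large $t$,

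$$N_t(z)/(Ma(t))\le N^\theta(z)\le N_t(z).$$

Starting from $z$, the mean number of jumps $z\to z'$ is $r=e^{-\theta}N^\theta(z)p_t(z,z')$. Let $b(z,z')$ be the probability of at least one such jump. The strong Markov property gives $r\le b(z,z')(1+r)$, so

$$\tfrac12\min(1,r)\le b(z,z')\le\min(1,r).$$

As $\theta+\log(Ma)=o(a)$, we obtain $-a^{-1}\log b(z,z')\to\upsilon(z,z')$.

STEP 2. For a self-avoiding path $x=z_0,\dots,z_l=y$, the probability that its jumps all occur in order, not necessarily consecutively, is $\prod_ib(z_{i-1},z_i)$. If the chain reaches $y$, this happens for some such path. To find it, trace back from $y$ the jumps by which states were first entered, as in [1]. Hence

$$\max_{\text{paths}}\prod_ib(z_{i-1},z_i)\le F_t^M(x,y)\le\sum_{\text{paths}}\prod_ib(z_{i-1},z_i),$$

which proves the first claim. The second follows from

$$0\le F_t^M(x,y)-F_t^{M,W}(x,y)\le\sum_{z\notin W}F_t^M(x,z)F_t^M(z,y).\qquad\square$$

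**6. Resting and routing bounds.**

PROOF OF PROPOSITION 4.1. The case $P_t^K=0$ is trivial. Otherwise let $A_t=e^{\varepsilon(t)f}P_t^K$. Write its Perron eigenvalue as $e^{\varepsilon(t)\lambda_t}$, and let $\psi_t$ be its right Perron vector, with largest entry $\psi_t(y)=1$. Then $\lambda_t\to\Lambda_K(f)$ and $\lambda_t\le\max f$.

It follows that $P_t^K\psi_t\le e^{M\varepsilon(t)}\psi_t$ with $M=1+2\|f\|_\infty$. Optional stopping for the frozen chain gives $\psi_t(x)\ge F_t^{M,K}(x,y)$. By Lemma 5.1,

$$\log\psi_t(x)=o(a(t))\qquad\text{for all }x\in K.$$

By (2.2), $\psi_{j+1}=e^{o(\varepsilon_j)}\psi_j$ entrywise. Therefore, for large $j$, we have $A_j\psi_{j+1}\le e^{\lambda\varepsilon_j}\psi_j$ if $\lambda>\Lambda_K(f)$, and the reverse inequality if $\lambda<\Lambda_K(f)$. Also $e^{-\delta a_j}\le\psi_j\le1$ for large $j$. Since $Z_{k,m}(\cdot,f)=A_k\cdots A_{m-1}\mathbf 1$, both bounds follow by iteration. □

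PROOF OF PROPOSITION 4.2. Fix $y$ and let $\phi_t=F_t^1(\cdot,y)$. Then $P_t\phi_t\le e^{\varepsilon(t)}\phi_t$ and $\phi_t(y)=1$. Each entry of $\phi_t$ is bounded and tame, so it is eventually nonincreasing or has a positive limit. In either case, using (2.2) in the second, $\phi_{j+1}\le e^{\varepsilon_j}\phi_j$ for large $j$.

Thus, for large $k$, the process $e^{-2\Omega_{k,j}}\phi_j(X_j)$, $j\ge k$, is a supermartingale. If $T$ is the first time $j\ge k$ with $X_j=y$, then

$$\mathbb E_{k,z}[e^{-2\Omega_{k,T}};T<\infty]\le F_k^1(z,y).$$

Apply this at successive hitting times. From any state at time $k$, the probability of visiting $x_0,\dots,x_N$ in order by time $m$ is at most

$$e^{2\Omega_{k,m}}\prod_{i=1}^N\sup_{j\ge k}F_j^1(x_{i-1},x_i).$$

Now take $k=\lceil sn\rceil$ and $m=\lceil s'n\rceil$, sum over $x_i\in K_i$, and use Lemma 5.1, (2.1) and (2.3). □

PROOF OF PROPOSITION 4.3. Assume $\kappa(x,y)<\infty$. Let

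$$W=\{z:\kappa(z,y)<\infty\},\qquad C=1+\rho\max_{z\in W}\kappa(z,y).$$

For $M>C$, put $\phi_t=F_t^{M,W}(\cdot,y)$, which vanishes off $W$. By Lemma 5.1, $a^{-1}\log\phi_t(z)\to-\kappa(z,y)$ on $W$. So (2.2) gives $\phi_{j+1}\ge e^{-C\varepsilon_j}\phi_j$ for large $j$. Moreover $P_j\phi_j\ge e^{M\varepsilon_j}\phi_j$ away from $y$.

Hence $e^{-(M-C)\Omega_{k,j}}\phi_j(X_j)$, stopped at the hitting time $T$ of $y$, is a submartingale. With $k=\lceil sn\rceil$ and $m=\lceil s'n\rceil$,

$$\phi_k(x)\le\mathbb P_{k,x}(T\le m)+e^{-(M-C)\Omega_{k,m}}.$$

The left side is $\exp\{-(s^\rho\kappa(x,y)+o(1))a_n\}$. The last term is negligible in comparison once $(M-C)\omega(I)>s^\rho\kappa(x,y)$. □

**7. Entrance bounds.** The law $u_k$ of $X_k$ solves $u_{k+1}=u_kP_k$. We compare it with supersolutions and subsolutions built from $R_t$.

PROOF OF THEOREM 3.2.

STEP 1. We have $R_t=\sum_{j\ge0}a'(1+a')^{-j-1}P_t^j$. By the strong Markov property of the frozen chain,

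$$R_t(x,z)\ge E_x[(1+a')^{-\tau_y}]\,R_t(y,z)\ge R_t(x,y)R_t(y,z).$$

So $\gamma$ satisfies the triangle inequality, and

$$h(x)\le h(z)+\gamma(z,x).\tag{7.1}$$

If $C$ is a class of $R$ with $\operatorname{spr}R^C>0$, then $\gamma=0$ on $C\times C$. On such a class, $h$ is constant and $h\le\lambda$.

STEP 2. By (T3), $a'\to0$. Since $a$ is unbounded, $a'\ge t^{-2}$ eventually. So $ta''/a'$ has a finite limit by (T3), and $a_{k+1}-a_k\sim a'_k$.

Given constants $\theta(x)\ge0$ and $\alpha(x)\in\mathbb R$, define row vectors

$$w_t(x)=\theta(x)e^{-\alpha(x)a(t)},\qquad v_t=w_tR_t.$$

The identity $R_t(P_t-\mathrm{Id})=a'(R_t-\mathrm{Id})$ gives

$$v_{k+1}-v_kP_k=v_{k+1}-v_k-a'_k(v_k-w_k).\tag{7.2}$$

Suppose that $v_t(x)e^{\alpha(x)a(t)}$ has a finite limit $\xi(x)$. Its increments are then $o(a'_k)$ by (T3), and (7.2) becomes

$$(v_{k+1}-v_kP_k)(x)=a'_ke^{-\alpha(x)a_k}\big[\theta(x)-(1+\alpha(x))\xi(x)+o(1)\big].\tag{7.3}$$

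STEP 3. For the upper bound, take $0<\delta<1$ and $0<M<\infty$, and put

$$\alpha=(1-\delta)\min(h,M)-\delta>-1.$$

If $\alpha(z)\ne\alpha(x)$, then $\alpha(x)-\alpha(z)<\gamma(z,x)$. This is clear when the difference is negative. When it is positive, (7.1) bounds it by $(1-\delta)\gamma(z,x)$. Hence the limit $\xi$ exists, and $(1+\alpha)\xi=\theta B$, where

$$B(z,x)=(1+\alpha(x))\,R(z,x)\,\mathbf 1_{\{\alpha(z)=\alpha(x)\}}.$$

The nonnegative matrix $B$ is block triangular along the classes of $R$. On a class $C$ with $\operatorname{spr}R^C>0$, the function $\alpha$ is constant and smaller than $\lambda$, so $\operatorname{spr}B^C=(1+\alpha)/(1+\lambda)<1$. The other diagonal blocks vanish. Thus $\operatorname{spr}B<1$.

Choose $\theta=\mathbf 1(\mathrm{Id}-B)^{-1}\ge\mathbf 1$. The bracket in (7.3) tends to $1$, so $v_{k+1}\ge v_kP_k$ for large $k$. As $v_k>0$, induction gives $u_k\le C_1v_k$ for some constant $C_1$ and all large $k$. Therefore

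$$\limsup\frac1{a_k}\log u_k(x)\le-\min_z\{\alpha(z)+\gamma(z,x)\}.$$

Letting $\delta\downarrow0$ and $M\uparrow\infty$, and using (7.1), bounds the left side by $-h(x)$.

STEP 4. For the lower bound, fix $z$ with $\lambda(z)<\infty$ and put $C=C(z)$. Let $\theta$ be the left Perron vector of $R^C$, extended by zero, and let $\alpha>\lambda(z)$ be constant.

For $x\in C$ we have $\xi(x)=\theta(x)/(1+\lambda(z))$, so the bracket in (7.3) is eventually negative. For $x\notin C$ we have $w_t(x)=0$, while $v_t(x)$ is nonnegative, tends to zero, and so is eventually nonincreasing. Then (7.2) is nonpositive at $x$. Thus $v_{k+1}\le v_kP_k$ for large $k$.

At a large time $k_0$, choose $b>0$ with $u_{k_0}\ge bv_{k_0}$ on $S_{k_0}$. By Condition CS, for large $k$ only states of $S_k$ can jump into $S_{k+1}$. Induction therefore gives $u_k\ge bv_k$ on $S_k$ for $k\ge k_0$. In particular, for $x\in S_k$,

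$$u_k(x)\ge b\,\theta(z)e^{-\alpha a_k}R_k(z,x).$$

Take logarithms, let $\alpha\downarrow\lambda(z)$, and optimize over $z$. □

**8. Local upper bounds.**

PROOF OF PROPOSITION 4.4. Fix $\mu$ with $\mathbb J^-(\mu)<\infty$.

STEP 1. For $I=[s,s']$, let

$$\mathfrak c(I)=\sup_U\liminf_n\Big\{-\frac1{a_n}\log\max_x\mathbb P_{\lceil sn\rceil,x}(\mathcal L_n|_I\in U)\Big\},$$

where $U$ ranges over the weak neighborhoods of $\mu|_I$. By the Markov property, $\mathbb J^-(\mu)\ge\mathfrak c(I)\ge\sum_i\mathfrak c(I^i)$ for nonoverlapping subintervals $I^i$ of $I$.

Say that an interval $I'$ *charges* $K$ if $\int_{I'}\mu_u(K)\,du>0$. This is an open condition on profiles, and for $\mathcal L_n$ it forces a visit to $K$ during $I'_n$. So if disjoint subintervals of $I$, taken from left to right, charge $K_0,\dots,K_N$, then Proposition 4.2 gives

$$\mathfrak c(I)\ge s^\rho\sum_i\kappa(K_{i-1},K_i)-2\omega(I).\tag{8.1}$$

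STEP 2. We show that $\mu$ is admissible. Let $E_K$ be the support of the measure $\mu_u(K)\,du$. These closed sets cover $[0,1]$.

Suppose $E_K\cap E_{K'}\cap[\eta,1]$ is infinite for some $K\ne K'$ and $\eta>0$. Then (8.1) applies on $I=[\eta/2,1]$ to arbitrarily long sequences $K,K',K,\dots$. Since $\kappa_0>0$, this contradicts $\mathbb J^-(\mu)<\infty$.

Thus only finitely many points of $[\eta,1]$ lie in two of the sets $E_K$. By connectedness, each gap between these points meets exactly one $E_K$. This gives the itinerary.

STEP 3. Suppose $\mu_u(K)=1$ almost everywhere on $I=[s,s']$. We claim that, for $f\in\mathbb R^K$ and real $\lambda>\Lambda_K(f)$,

$$\mathfrak c(I)\ge\min\Big\{s^\rho\kappa_0-2\omega(I),\ \int_I(\mu_u(f)-\lambda)\,\omega(du)\Big\}.\tag{8.2}$$

Extend $f$ by zero and let $I'=[s+\delta,s'-\delta]$. If $\mathcal L_n|_I$ is close enough to $\mu|_I$, then the chain visits $K$ during both $[s,s+\delta]_n$ and $[s'-\delta,s']_n$, and

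$$\int_{I'}f(X_{\lceil nu\rceil})\,\omega(du)>\int_{I'}\mu_u(f)\,\omega(du)-\delta.$$

Either the chain visits $K,K',K$ in order for some $K'\ne K$, or it remains in $K$ throughout $I'_n$. Proposition 4.2 bounds the first case. In the second, Chebyshev's inequality, (2.3) and Proposition 4.1 bound the probability by

$$\exp\Big\{-a_n\Big(\int_{I'}(\mu_u(f)-\lambda)\,\omega(du)-\delta-o(1)\Big)\Big\}.$$

Letting $\delta\downarrow0$ proves (8.2).

Now let $(f_u,\lambda_u)$ be a step function on $I$ with $\lambda_u>\Lambda_K(f_u)$. Divide $I$ into pieces on which it is constant, so short that the minimum in (8.2) is the second entry on each piece. Summing gives

$$\mathfrak c(I)\ge\int_I(\mu_u(f_u)-\lambda_u)\,\omega(du).$$

By approximation in $L^1$, this extends to measurable $(f_u,\lambda_u)$ with finitely many values. The function $\mathbb I_K(\nu)$ is the supremum of $\nu(f)-\lambda$ over a countable dense set of pairs with $\lambda>\Lambda_K(f)$. Monotone convergence therefore gives

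$$\mathfrak c(I)\ge\int_I\mathbb I_K(\mu_u)\,\omega(du).\tag{8.3}$$

This includes the case $\Lambda_K\equiv-\infty$.

STEP 4. Fix $\eta>0$. Apply (8.1) on $[s-\delta,s+\delta]$ for each jump time $s\in(\eta,1)$, and (8.3) on the remaining parts of $[\eta,1]$. Letting $\delta\downarrow0$,

$$\mathfrak c([\eta,1])\ge\int_\eta^1\mathbb I_{K(s)}(\mu_s)\,\omega(ds)+\sum_{\eta<s<1}s^\rho\kappa(K(s-),K(s)).$$

When $\rho>0$, letting $\eta\downarrow0$ finishes the proof.

STEP 5. When $\rho=0$, Step 4 shows that there are finitely many jumps. Let $K=K(0+)$, and take $\eta$ before the first jump. The set

$$U=\Big\{\tilde\mu:\int_{\eta/2}^\eta\tilde\mu_u(K)\,du>\eta/4\Big\}$$

is a neighborhood of $\mu$. By Markov's inequality,

$$\mathbb P(\mathcal L_n\in U)\le2\max_{j\in[\eta/2,\eta]_n}\mathbb P(X_j\in K).$$

Theorem 3.2, (2.1) and the Markov property at time $\lceil\eta n\rceil$ now give $\mathbb J^-(\mu)\ge h(K)+\mathfrak c([\eta,1])$. Let $\eta\downarrow0$. □

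**9. Local lower bounds.** The function $\Lambda_K$ need not be differentiable. We combine the usual change of measure with a splitting of time. For an interval $I$, write

$$\bar L_{n,I}=\frac1{\omega(I)}\int_I\mathcal L_n(u)\,\omega(du).$$

LEMMA 9.1. *Let $K$ be a resting phase, $I=[s,s']$, $\nu\in\mathcal P(K)$ and $\delta>0$. Let $G_n$ be the event that the chain stays in $K$ during $I_n$. Then*

$$\liminf\frac1{a_n}\log\min_{x\in K}\mathbb P_{\lceil sn\rceil,x}(G_n,\ |\bar L_{n,I}-\nu|<\delta)\ge-\omega(I)\,\mathbb I_K(\nu).$$

PROOF.

STEP 1. Suppose $\nu=\nabla\Lambda_K(f)$ at a point $f$ of differentiability. By Proposition 4.1 and (2.3), for every $\tilde f$ and $x\in K$,

$$\frac1{a_n}\log\mathbb E_{\lceil sn\rceil,x}\big[e^{a_n\omega(I)\bar L_{n,I}(\tilde f)};G_n\big]\to\omega(I)\Lambda_K(\tilde f).$$

Tilt the law by the normalized density $\mathbf 1_{G_n}e^{a_n\omega(I)\bar L_{n,I}(f)}$. Differentiability at $f$ and Chebyshev's inequality show that $\bar L_{n,I}\to\nu$ in probability under the tilted laws. Removing the tilt gives the lower bound $-\omega(I)(\nu(f)-\Lambda_K(f))$, which equals $-\omega(I)\mathbb I_K(\nu)$.

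STEP 2. Let $\mathcal G\subset\mathcal P(K)$ be the set of these gradients. Points of differentiability are dense and gradients are bounded, so $\Lambda_K$ is the supremum of its tangent planes at such points:

$$\Lambda_K(\tilde f)=\sup_{\nu'\in\mathcal G}\{\nu'(\tilde f)-\mathbb I_K(\nu')\}.$$

By convex duality, $\mathbb I_K$ is the closed convex envelope of its restriction to $\mathcal G$. So if $\mathbb I_K(\nu)<\infty$ and $\delta'>0$, there is a finite convex combination of points $\nu_i\in\mathcal G$ with

$$\Big|\sum_ib_i\nu_i-\nu\Big|<\delta/2,\qquad\sum_ib_i\mathbb I_K(\nu_i)\le\mathbb I_K(\nu)+\delta'.$$

Split $I$ into consecutive intervals of $\omega$-measure $b_i\omega(I)$. Apply Step 1 on each with tolerance $\delta/2$, use the Markov property, and let $\delta'\downarrow0$. □

PROOF OF PROPOSITION 4.5. Let $\mathbb J(\mu)<\infty$, so that the itinerary uses only resting phases. Let $U$ be a neighborhood of $\mu$, and let $C$ be the largest value of $|\Lambda_K(0)|$ over the resting phases.

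STEP 1. Take $\eta>0$, and let $s_1,\dots,s_N$ be the jump times in $(\eta,1)$. For small $\delta$, set aside the windows $[s_i,s_i+\delta]$ and divide the rest of $[\eta,1]$ into cells of length at most $\delta$. Let $\nu_I$ be the $\omega$-average of $\mu$ over a cell $I$. Consider the event that:

(a) $X_{\lceil\eta n\rceil}\in K(\eta)$;

(b) on each cell $I$, the chain stays in the phase prescribed by the itinerary, and $|\bar L_{n,I}-\nu_I|<\delta$;

(c) at the end of the $i$th window, the chain is in $K(s_i)$.

If $\varphi(s,x)$ is continuous, then $s^{1-\rho}\varphi(s,x)$ is uniformly continuous on $[\eta,1]$. On this event, the integrals of $\varphi$ against $\mathcal L_n$ and $\mu$ therefore differ by at most $2\eta\|\varphi\|_\infty$ plus a term which vanishes with $\delta$. So the event implies $\mathcal L_n\in U$ when first $\eta$ and then $\delta$ are small.

STEP 2. We bound its probability by the Markov property, measuring costs in units of $a_n$. By Lemma 9.1 and Jensen's inequality, the total cost of (b) is at most the integral in (2.4).

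For (c), the chain may hit a fixed state of $K(s_i)$ and then stay in that phase. By Proposition 4.3, and Proposition 4.1 with $f=0$, this costs at most

$$s_i^\rho\kappa(K(s_i-),K(s_i))+C\omega([s_i,s_i+\delta]).$$

STEP 3. Consider (a), and write $K=K(\eta)$. If $\rho>0$, Condition CS provides arbitrarily large fixed $k$ with $\mathbb P(X_k\in K)>0$. By (2.1), $\Omega_{k,m}\sim a_m/\rho$ as $m\to\infty$. So by Proposition 4.1, staying in $K$ from time $k$ until time $\lceil\eta n\rceil$ costs at most $(C+1)\eta^\rho/\rho$.

If $\rho=0$, then $K=K(0+)$ for small $\eta$. Choose $x\in K$ with $h(x)=h(K)$, and a time $k$ with $x\in S_k$ and $0\le\lceil\eta n\rceil-k<q$. By Theorem 3.2, being at $x$ at time $k$ costs $h(K)$. By Proposition 4.1, staying in $K$ for the remaining steps has zero cost.

Adding these costs, and letting $\delta\downarrow0$ and then $\eta\downarrow0$, gives $\mathbb J^+(\mu)\le\mathbb J(\mu)$. □

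**10. Critical speeds.**

PROOF OF THEOREM 3.3. At a critical speed, some $\upsilon(x,y)$, some $h(x)$ (with $\rho=0$), or some value of an $\mathbb I_K$ lies in $(0,\infty)$.

In the first case, $a\asymp-\log(N_t(x)p_t(x,y))$. In the second, Theorem 3.2 gives $a_k\asymp-\log\mathbb P(X_k=x)$ along a residue class, which by (T1) determines $a$ up to $\asymp$.

For the third case, note that $\mathbb I_K$ takes only the values $0$ and $\infty$ when $\Lambda_K$ is positively homogeneous. There are finitely many subsets $K$. It is thus enough to show that a finite $\Lambda_K$ is positively homogeneous unless $\varepsilon$ belongs to one of finitely many $\asymp$ classes. We may exclude the class $\varepsilon\asymp1$.

*Case* 1: $\varepsilon\to\infty$. The spectral radius of a nonnegative matrix on $K$ is within a factor $|K|$ of the largest geometric mean of its entries along a cycle. So $\Lambda_K(f)$ is the largest cycle average of $f(x)+\lim\varepsilon^{-1}\log p_t(x,y)$. This is homogeneous in $f$ unless $\varepsilon\asymp-\log p_t(x,y)$ for some $x,y$.

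*Case* 2: $\varepsilon\to0$. With $\lambda_t$ as in Section 6, write $e^{\varepsilon(\lambda_t-f(x))}=1+\varepsilon y_x$, so that $y_x\to\Lambda_K(f)-f(x)$. Expanding the eigenvalue equation gives

$$0=\det(\mathrm{Id}-P_t^K+\varepsilon y)=\sum_{A\subset K}\varepsilon^{|A|}\det(\mathrm{Id}-P_t^{K\setminus A})\prod_{x\in A}y_x.$$

The coefficients are tame, nonnegative and not all zero. Outside finitely many classes of $\varepsilon$, no two nonzero coefficients with different $|A|$ have the same order. Dividing by the largest coefficient and passing to the limit, we get

$$Q(\Lambda_K(f)\mathbf 1-f)=0,$$

where $Q$ is a nonzero homogeneous polynomial with nonnegative coefficients, independent of $f$. The continuous function $b\mapsto\Lambda_K(bf)/b$ on $(0,\infty)$ thus takes values among the roots of the nonzero polynomial $\lambda\mapsto Q(\lambda\mathbf 1-f)$. It is therefore constant. □

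**11. Costs for the Metropolis chain.** The matrix $P_t$ is reversible with respect to $e^{-\beta H}$. Define the convex function

$$\mathcal E_\beta(\nu)=\sum_{\text{edges}}g(x,y)e^{-\beta(H(x)\vee H(y))}\Big(e^{\beta H(x)/2}\sqrt{\nu(x)}-e^{\beta H(y)/2}\sqrt{\nu(y)}\Big)^2.$$

For real $\lambda$, we have $\operatorname{spr}(e^{\varepsilon f}P_t^K)\le e^{\varepsilon\lambda}$ exactly when $P_t^K\le e^{\varepsilon(\lambda-f)}$ as quadratic forms. When $\varepsilon\to0$, expanding the exponential and using the Rayleigh–Ritz formula gives

$$\Lambda_K(f)=\lim_t\max_{\nu\in\mathcal P(K)}\{\nu(f)-\mathcal E_{\beta(t)}(\nu)/\varepsilon(t)\}.\tag{11.1}$$

The next lemma is a form of the expansion in [2]. We include a short direct proof.

LEMMA 11.1. *Let $d>0$ and $\beta\to\infty$. If $\nu_\beta\to\nu$, then $\liminf e^{\beta d}\mathcal E_\beta(\nu_\beta)\ge\mathbb I^d(\nu)$. For each $\nu$, there are $\nu_\beta\to\nu$ with $e^{\beta d}\mathcal E_\beta(\nu_\beta)\to\mathbb I^d(\nu)$.*

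PROOF. For each level $\ell$, put $u_{\ell,\beta}=\min\{1,e^{\beta(H-\ell)/2}\sqrt{\nu_\beta}\}$. Pass to a subsequence which attains the lower limit, assumed finite, and along which each $u_{\ell,\beta}$ converges to some $u_\ell$. Then $u_\ell=0$ on $\{H<\ell\}$ and $u_\ell=\sqrt\nu$ on $\{H=\ell\}$.

An edge of height $b$ contributes at least

$$g(x,y)\,e^{\beta(\ell+d-b)}(u_{\ell,\beta}(x)-u_{\ell,\beta}(y))^2$$

to $e^{\beta d}\mathcal E_\beta(\nu_\beta)$. So $u_\ell$ is constant across edges with $b<\ell+d$, and the edges with $b=\ell+d$ contribute at least the $\ell$th term of (3.2). Different levels use disjoint sets of such edges, which proves the first claim.

For the second, assume $\mathbb I^d(\nu)<\infty$ and let $u_\ell$ be minimizers in (3.2). Take $\sqrt{\nu_\beta}$ proportional to $\sum_\ell e^{\beta(\ell-H)/2}u_\ell$, which converges to $\sqrt\nu$. An edge of height $b$ contributes $1+o(1)$ times

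$$g(x,y)\Big(\sum_{\ell\le b-d}e^{\beta(\ell+d-b)/2}(u_\ell(x)-u_\ell(y))\Big)^2.$$

Only the term $\ell=b-d$, if there is one, survives in the limit. □

PROOF OF THEOREM 3.4(i). Here $\varepsilon=e^{-\beta d}$. We have $N_t\ge1$, and $-\log p_t(x,y)=O(\beta)=o(a)$ on edges. So $\Sigma$ is a single phase. By Lemma 11.1, $\mathbb I^d$ is convex and lower semicontinuous, and (11.1) gives $\Lambda_\Sigma(f)=\max_\nu\{\nu(f)-\mathbb I^d(\nu)\}$. Hence $\mathbb I_\Sigma=\mathbb I^d$, and (3.1) applies. □

PROOF OF THEOREM 3.4(ii). In both cases $t=e^{\beta(d+o(1))}$ and $\varepsilon=\beta/t\to0$.

STEP 1 (routing). Give each edge the conductance $g(x,y)e^{-\beta(H(x)\vee H(y))}$, and join each state $w$ to a ground vertex by the conductance $(e^{1/t}-1)e^{-\beta H(w)}$. Then

$$N_t(x)=e^{1/t}e^{-\beta H(x)}\mathcal R(x),$$

where $\mathcal R(x)$ is the effective resistance from $x$ to the ground. On a fixed graph, effective resistance is within constant factors of the minimum over paths of the largest resistance on the path. (Use a path for the upper bound and a cutset for the lower bound.) Thus $\mathcal R(x)=e^{\beta(m(x)+o(1))}$, and

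$$N_t(x)p_t(x,y)=\exp\{\beta(m(x)-H(x)\vee H(y)+o(1))\}.$$

Since $m(x)\ge H(x)$, the formula for $\upsilon$ follows. On a $d$-well at level $\ell$ we have $m=\ell+d$, so each $d$-well lies within one phase.

STEP 2 (resting). Let $W\subset K$ be a $d$-well with bottom $B$. Let $\nu_t$ be the Gibbs law conditioned on $W$, so that $\nu_t\to\pi_B$. Only edges leaving $W$ contribute to $\mathcal E_\beta(\nu_t)$, and in both cases their total is $O(1/t)=o(\varepsilon)$. By (11.1), $\Lambda_K(f)\ge\pi_B(f)$.

Conversely, suppose $\Lambda_K(f)>-\infty$. The maximizers in (11.1) then have $\mathcal E_\beta=O(\varepsilon)$. Let $\nu$ be a limit point of them, so that $\Lambda_K(f)\le\nu(f)$.

If $d>0$, Lemma 11.1 gives $\mathbb I^{d'}(\nu)=0$ for $0<d'<d$, and the $d'$-bottoms are the $d$-bottoms when $d'$ is close to $d$. If $d=0$, then $\mathcal E_\beta\to0$ forces $\nu$ to be equal at neighbors of equal energy and to vanish at states with a lower neighbor. In either case $\nu$ is a mixture of the laws $\pi_B$ with $B\subset K$.

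So $\Lambda_K(f)=\max_{B\subset K}\pi_B(f)$. Hence $\mathbb I_K$ is zero on such mixtures and infinite elsewhere.

STEP 3 (contraction). By Step 2, $J$ is infinite outside the mixtures of the $\pi_B$. Given such a mixture $\nu$ and an ordering $K_1,\dots,K_N$, take the profile equal to $\nu(\cdot\mid K_i)$ on consecutive intervals of lengths $\nu(K_i)$. This proves "$\le$" in (3.3).

For the reverse inequality, take a profile of finite cost with average $\nu$. If $\rho=0$, order the phases by their first visits and use the triangle inequality. If $\rho>0$, order them by their last exit times $T_1<\dots<T_N=1$, as in [8]. Then $T_i\ge\nu(K_1\cup\dots\cup K_i)$. The jumps in $[T_i,T_{i+1})$ lead from $K_i$ to $K_{i+1}$, so they cost at least $T_i^\rho\kappa(K_i,K_{i+1})$.

STEP 4 (entrance). Let $d<d'<D(x)$. Let $\nu_t$ be the Gibbs law conditioned on the $d'$-well whose bottom $B'$ contains $x$. By detailed balance, $\nu_t(P_t-\mathrm{Id})=O(e^{-\beta d'})=o(1/t)$. By (T3), $1/t=O(\beta')$. Hence

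$$\nu_t(R_t-\mathrm{Id})=\nu_t(P_t-\mathrm{Id})R_t/\beta'\to0.$$

So $\pi_{B'}R=\pi_{B'}$, and $x$ is recurrent for $R$. Therefore $\lambda(x)=0$ and $h(x)=0$. □

PROOF OF COROLLARY 3.2. Apply Theorem 3.4(i) with $d=D_*$. A bottom of depth $D_*$ shows that $\lambda_*<\infty$. A minimizing $\nu$ charges a state $x$ of depth exactly $D_*$. This state is joined to a lower one by edges of height at most $H(x)+D_*$, so the term $\ell=H(x)$ in (3.2) is positive. Thus $\lambda_*>0$.

The $\ell$th term of (3.2) depends only on the restriction of $\nu$ to level $\ell$, and is positively homogeneous of degree one in it. The term of the lowest level vanishes when $\nu$ is constant on $\Sigma_*$. Hence

$$\min\{\mathbb I^d(\nu):\nu(\Sigma\setminus\Sigma_*)=w\}=\lambda_*w.$$

It remains to minimize $\lambda_*\int_0^1s^{\rho-1}w_s\,ds$ subject to $0\le w_s\le1$ and $\int_0^1w_s\,ds\ge v$. The weight is decreasing, so $w=\mathbf 1_{[1-v,1]}$ is optimal. The resulting value is continuous in $v$, so the upper and lower bounds of the LDP agree. □

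**12. Examples.**

12.1. *A double well across Hajek's threshold.* Let $\Sigma=\{1,2,3\}$, with $g(1,2)=g(2,3)=1/2$ and $g(1,3)=0$. Let $H(1)=\Delta$, $H(2)=\Delta+D$ and $H(3)=0$, where $\Delta,D>0$. Take $\beta_n=c\log n$ and $\nu=v\delta_1+(1-v)\delta_3$ with $0<v<1$.

Formula (3.2) gives $\mathbb I^D(\nu)=v/4$. When $cD=1$, the costs at speed $\beta_n$ are $\kappa(1,3)=0$, $\lambda(1)=1/(4c)$ and $\kappa(3,1)=\gamma(3,1)=\Delta$. When $cD>1$, we have $\kappa(1,3)=D-1/c$. Theorem 3.4 yields the following.

| Cooling | Speed | $J(\nu)$ | Type of cost |
|---|---|---|---|
| $cD<1$ | $n^\rho$, $\rho=1-cD$ | $(1-(1-v)^\rho)/(4\rho)$ | resting |
| $cD=1$ | $\log n$ | $\min\{1/4,c\Delta\}$ | entrance |
| $cD>1$ | $\log n$ | $cD-1$ | routing |

At the threshold, the polynomial exponent depends on the proposal probabilities as well as on the energies.

12.2. *Resting and routing at speed $\log n$.* On $\{0,1\}$, let $p_t(0,1)=t^{-1-b}$ and $p_t(1,0)=A(\log t)/t$, with $A,b>0$. At speed $\log n$ we have $\kappa(0,1)=b$, $\kappa(1,0)=0$ and $h(0)=0$. The resting costs are $0$ at state $0$ and $A$ at state $1$. Spending a fraction $v\in(0,1)$ of the time at $1$ therefore has rate

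$$b+A\log\frac1{1-v}.$$

12.3. *A slower speed.* Let $p_t(0,1)=1/(t\log^2t)$ and $p_t(1,0)=A/(t\log t)$, and take the speed $\log\log n$. Resting is free, $\kappa(0,1)=2$ and $\kappa(1,0)=1$. On the other hand, $\gamma(0,1)=1$ and $\lambda(1)=A$, so $h(0)=0$ and $h(1)=\min(A,1)$.

Spending a fraction $v$ of the time at $1$ has rate $1+\min(A,1)$ for $0<v<1$, and rate $\min(A,1)$ for $v=1$. Here $\gamma\ne\kappa$, so the entrance and routing costs are governed by different time horizons, $1/a'(t)$ and $t$.
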